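\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\frf}{\mathfrak f}
\newcommand{\frs}{\mathfrak s}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tr}{\operatorname{Tr}}
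\newcommand{\sig}{\operatorname{sig}}

\begin{document}

\title[Quantum $\osp(1|2n)$ and $\mathrm{Spin}(2n)$ at level one]
{Quantum $\osp(1|2n)$ is quantum $\so(2n+1)$\\ twisted by $\mathrm{Spin}(2n)$ at level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the braided category of modules over quantum $\osp(1|2n)$, spin
modules included, is that of quantum $\so(2n+1)$ twisted by the pointed category
of $\mathrm{Spin}(2n)$ at level one. This is one case of a comparison between
$\osp(2m+1|2n)$ and $\osp(2n+1|2m)$ which holds at every value of $q$. We deduce
that the undetermined constant in Clark's comparison of knot invariants is an
explicit sign, independent of the knot, and we extend the comparison to colored
links. At roots of unity we obtain $\osp(1|2n)$ invariants of $3$-manifolds and
express them through refined $\so(2n+1)$ invariants and the Rokhlin invariant.
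\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Rittenberg and Scheunert \cite{RS} matched the finite-dimensional
representations of $\osp(1|2n)$ with the non-spin representations of
$\so(2n+1)$. Zhang \cite{Z} explained this by an isomorphism between extensions
of the two quantum groups, and Blumen \cite{Bl2} compared the link invariants of
the vector representations. Quantum $\osp(1|2n)$ also has spin modules, which
have no classical limit. Using the covering groups of \cite{CHW} and the
twistors of \cite{CFLW}, Clark \cite{C} defined knot invariants for every
dominant weight $\lambda$ and proved that
\begin{equation}\label{eq:clark}
{}_{\osp}J_K^\lambda(q)=\bt^{\star(K,\lambda)}\,{}_{\so}J_K^\lambda(\bt^{-1}q),
\qquad \bt^2=-1,
\end{equation}
for an unspecified integer $\star(K,\lambda)$. Fan and Zhu \cite{FZ} place
\eqref{eq:clark} in a general transport principle that allows scalar factors.

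One would like \eqref{eq:clark} to come from an equivalence of braided
categories. Creutzig, McRae and Yang \cite[Theorem 5.5]{CMY} recently proved
such an equivalence for non-spin modules when $q$ is not a root of unity. More
generally, Mikhaylov and Witten \cite{MW} predicted from string theory a duality
between the Chern--Simons theories of $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$, and
studied its action on line operators. Xu and Zhang \cite{XZ} proved a
corresponding tensor equivalence for smash product extensions of the quantum
supergroups, and Kwon, Lee and Okado \cite{KLO} extended twistors to data with
isotropic roots.

\subsection{}
In this paper we compare the full braided categories. The expected equivalence
is false for spin modules in general, and we determine the correction. Fix $\xi$
with $\xi^2=\bt$ and put $v=\bt^{-1}q$. Let $\cS_n$ be the pointed braided
category with simple objects $0,\Pi,\sigma,\sigma+\Pi$, where $2\Pi=0$ and
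$2\sigma=n\Pi$, and with self-braidings $1,-1,\xi^{-n},\xi^{-n}$. Up to the
choice of $\xi$, this is the modular category of $\mathrm{Spin}(2n)$ at level
one. It is $\Z/2$-graded, with $\sigma$ and $\sigma+\Pi$ in degree $1$. If $\cG$
has a $\Z/2$-grading $s$, we write $\cG\boxtimes_s\cS_n$ for the part of
$\cG\boxtimes\cS_n$ on which the two degrees agree.

For $\lambda=(\lambda_1,\dots,\lambda_n)$ in the standard coordinates, put
$|\lambda|=\sum_a\lfloor\lambda_a\rfloor$. Put $s(\lambda)=1$ if $\lambda$ is a
spin weight and $s(\lambda)=0$ otherwise. The following statement collects
Theorems \ref{thm:main}, \ref{thm:links} and \ref{thm:3man} and Proposition
\ref{prop:sharp}.

\begin{thm*}\leavevmode
\begin{enumerate}
\item For all $m,n$, every choice of simple roots and every nonzero $q$, there is
a category $\cG$ with two $\Z/2$-gradings $s,s'$ and equivalences of braided
pivotal categories
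\[
\cO_q(\osp(2m+1|2n))\simeq\cG\boxtimes_s\cS_n,\qquad
\cO_{v^{-1}}(\osp(2n+1|2m))\simeq\cG\boxtimes_{s'}\cS_m .
\]
If $m=0$, then $\cG=\cO_v(\so(2n+1))$.
\item For generic $q$, a monoidal functor
$\cO_v(\so(2n+1))\to\cO_q(\osp(1|2n))$ that sends each simple module to a simple
module of the same highest weight exists if and only if $4\mid n$. A braided one
exists if and only if $8\mid n$.
\item If $L$ is a link with $k$ components, all colored by $\lambda$, then
\[
{}_{\osp}J_L^\lambda(q)=(-1)^{k|\lambda|}\,{}_{\so}J_L^\lambda(\bt^{-1}q).
\]
In particular $\star(K,\lambda)=2|\lambda|$ works for every knot. For arbitrary
colorings there is a similar formula involving linking numbers.
\item Let $v^2$ have finite order $\ell\geq4n$ with $\ell\not\equiv2\pmod4$. Then
quantum $\osp(1|2n)$ defines an invariant of closed oriented $3$-manifolds, and
\[
I_{\osp}(Y)=2^{b_1(Y)}\sum_{\frs\in\mathrm{Spin}(Y)}
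\xi^{\,n\mu(Y,\frs)}\,I_{\so}(Y,\frs),
\]
where $\mu$ is the Rokhlin invariant. For $\ell\equiv2\pmod4$ it defines an
invariant of spin $3$-manifolds, given by an analogous formula.
\end{enumerate}
\end{thm*}

Blumen \cite{Bl1} constructed $3$-manifold invariants from the non-spin
$\osp(1|2n)$ modules, at roots of unity for which $\ell$ is odd. When
$4\mid\ell$ the spin modules cannot be left out (Lemma \ref{lem:gauss}).
Costantino, Harper, Robertson and Young \cite{CHRY} asked for a reason why the
non-semisimple invariants of $\osp(1|2)$ and $\mathfrak{sl}(2)$ resemble each
other. Corollary \ref{cor:complex} gives one for links, in every rank. We do not
compare their $3$-manifold invariants, and we prove nothing about the
categorification problem that motivates \cite{C}.

Our method is a form of cocycle twisting, which goes back to Reshetikhin
\cite{Re}; see \cite[Proposition 3.9]{AS} for Nichols algebras. We twist by
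bimodules over a quantum torus. This keeps track of the associator and braiding
that an ordinary cocycle cannot absorb. Modifying a graded category by a pointed
one is familiar from the sixteen-fold way \cite{BGH}, and the effect of such
modifications on link invariants is studied in \cite{DKP}. Spin weights also
label the Ramond sector of affine $\osp(1|2n)$ \cite{CGL}.

\subsection{}
Section 2 defines the categories. Section 3 proves a twisting theorem for an
arbitrary bicharacter. Section 4 applies it to the orthosymplectic categories
and their link invariants, and Section 5 treats $3$-manifolds.

\section{Quantum $\osp(2m+1|2n)$}

We describe all of our categories by bicharacters, so that they can be compared
directly.

\subsection{Root data}
Let $\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_m$ be orthogonal
vectors with $\delta_a\cdot\delta_a=2$ and
$\varepsilon_a\cdot\varepsilon_a=-2$. List them in any order as
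$\gamma_1,\dots,\gamma_{m+n}$. The simple roots of $\g=\osp(2m+1|2n)$ are
$\alpha_i=\gamma_i-\gamma_{i+1}$ for $i<m+n$ and $\alpha_{m+n}=\gamma_{m+n}$. Let
$\Lambda$ be the lattice they span.

The weight lattice $X$ consists of the vectors $x=x^\delta+x^\varepsilon$ whose
$\delta$-coordinates all lie in $\Z+s(x)/2$ and whose $\varepsilon$-coordinates
all lie in $\Z+s'(x)/2$, for some $s(x),s'(x)\in\{0,1\}$. We set $s=0$ if $n=0$
and $s'=0$ if $m=0$. Let $|x|$ be the sum of the integer parts of the
$\delta$-coordinates. The parity of $\nu\in\Lambda$ is $p(\nu)=|\nu|\bmod2$, and
\begin{equation}\label{eq:cong}
\tfrac12\,\nu^\delta\cdot\nu^\delta\equiv p(\nu),\qquad
\nu^\delta\cdot x^\delta\equiv p(\nu)s(x)\pmod2 .
\end{equation}
We embed $\Lambda$ in $\hat X=X\times\Z/2$ by $\nu\mapsto(\nu,p(\nu))$.

When $m=0$ we take $\gamma_a=\delta_a$, which is the root datum of \cite{C}. In
this case we write $\rho=\sum_a(n-a+\frac12)\delta_a$; the element called $\rho$
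in \cite{C} is our $2\rho$.

\subsection{Parameters}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. Fix
$\xi$ with $\xi^4=-1$ and any $q^{1/2}\in\Bbbk^\times$, and set $\bt=\xi^2$ and
$v^{1/2}=\xi^{-1}q^{1/2}$. We call $q$ \emph{generic} if it is transcendental
over $\mathbb Q$.

\subsection{Modules attached to a bicharacter}\label{sec:bichar}
Here $\Lambda$ may be any free abelian group with a finite basis $(\alpha_i)$.
Let $A\supset\Lambda$ be an abelian group and $\chi:A\times A\to\Bbbk^\times$ a
bicharacter. On an $A$-graded vector space, let $K_i$ and $\bar K_i$ act in
degree $a$ by $\chi(\alpha_i,a)$ and $\chi(a,\alpha_i)^{-1}$.

A word $\bi=(i_1,\dots,i_h)$ has degree $\sum_a\alpha_{i_a}$, and we write
$E_\bi=E_{i_1}\cdots E_{i_h}$, and likewise for other letters. Lusztig's pairing
on words of degree $\nu$ is the matrix
\begin{equation}\label{eq:S}
(S_\nu)_{\bi\bj}=\sum_w\ \prod_{a<b,\ w(a)>w(b)}\chi(\alpha_{i_a},\alpha_{i_b}),
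\end{equation}
where $w$ runs over the permutations with $j_{w(a)}=i_a$ for all $a$.

\begin{dfn}\label{def:C}
The objects of $\cC(A,\chi)$ are the finite-dimensional $A$-graded spaces with
operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$ such that
\begin{enumerate}
\item $E_iF_j-F_jE_i=\delta_{ij}(K_i-\bar K_i)$;
\item $\sum c_\bi E_\bi=0$ whenever $cS_\nu=0$, and $\sum c_\bj F_\bj=0$ whenever
$S_\nu c=0$.
\end{enumerate}
Morphisms preserve the grading and commute with the operators. Tensor products
are formed with $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and
$\Delta F_i=F_i\otimes\bar K_i+1\otimes F_i$.
\end{dfn}

These are the weight modules over the Drinfeld double of a Nichols algebra of
diagonal type. We use the standard fact that $\cC(A,\chi)$ is rigid and braided;
see \cite[Chapters 4 and 32]{L} for quantum groups and \cite{AY} for general
bicharacters. For $u\in M_a$ and $u'\in N_b$, the braiding is
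\begin{equation}\label{eq:R}
\cR(u\otimes u')=\chi(b,a)^{-1}\sum_\nu\Theta_\nu(u'\otimes u),\qquad
\Theta_\nu=(-1)^{\mathrm{ht}\,\nu}\sum_{\bi,\bj}(S_\nu^-)_{\bj\bi}\,
F_\bj\otimes E_\bi .
\end{equation}
Here $S_\nu^-$ is any matrix with $S_\nu S_\nu^-S_\nu=S_\nu$, so that
$\pm\Theta_\nu$ is the canonical element of the pairing modulo its radicals.

A character $\omega$ of $A$ with $\omega(\alpha_i)=\chi(\alpha_i,\alpha_i)^{-1}$
gives a pivotal structure. Such characters exist because $\Bbbk^\times$ is
divisible. The right partial trace of $f\in\mathrm{End}(M\otimes N)$ is
$\Tr_N((1\otimes\omega)f)$, and the twist $\theta_M$ is the right partial trace
of $\cR_{M,M}$. The category is graded by $A/\Lambda$, and we write $\cC_g$ for
the modules whose degrees lie in the coset $g$.

\subsection{The orthosymplectic categories}
Write $p_i=p(\alpha_i)$. On an $\hat X$-graded space, let $k_i$, $J_i$ and
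$\Sigma$ act in degree $(x,\eta)$ by $q^{\alpha_i\cdot x}$, $(-1)^{p_is(x)}$ and
$(-1)^\eta$. Quantum $\g$ has generators $e_i,f_i$ of parity $p_i$, with
\begin{gather*}
e_if_j-(-1)^{p_ip_j}f_je_i=\delta_{ij}(J_ik_i-k_i^{-1}),\\
\Delta e_i=e_i\otimes1+J_ik_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i ,
\end{gather*}
where tensor products follow the sign rule. One also divides each half by the
radical of Lusztig's pairing. Let $\cO_q(\g)$ be the category of its
finite-dimensional $\hat X$-graded modules and even homomorphisms.

For $s=0$ we have $J_i=1$, and these are the usual weight modules \cite{Y}, up to
rescaling $f_i$. For $m=0$ and generic $q$, this is the specialization $\pi=-1$
of the category in \cite{CHW,C}. At a root of unity it is the category of graded
modules over the small quantum supergroup.

Put $E_i=e_i$ and $F_i=f_i\Sigma^{p_i}$. The formulas above become those of
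Definition \ref{def:C}, with $K_i=\Sigma^{p_i}J_ik_i$ and
$\bar K_i=\Sigma^{p_i}k_i^{-1}$. Hence
\begin{equation}\label{eq:chig}
\cO_q(\g)=\cC(\hat X,\chi_\g),\qquad
\chi_\g((x,\eta),(y,\eta'))=q^{x\cdot y}(-1)^{\eta(\eta'+s(y))},
\end{equation}
and we give $\cO_q(\g)$ the braiding \eqref{eq:R}. For $s=0$ this is the usual
one.

The \emph{dual} superalgebra $\g'=\osp(2n+1|2m)$ is obtained by exchanging the
$\delta_a$ with the $\varepsilon_a$ and negating the form. We give it the
parameter $v^{-1}$, with square root $v^{-1/2}$. The two are compared through
\begin{equation}\label{eq:core}
\cG=\cC(X,\chi_0),\qquad
\chi_0(x,y)=v^{x^\delta\cdot y^\delta}q^{x^\varepsilon\cdot y^\varepsilon}.
\end{equation}
This is the module category of a generalized quantum group of type $B$; compare
\cite{KLO}. If $m=0$, it is the usual category $\cO_v(\so(2n+1))$.

Fix a pivotal character $\omega$ for $\cG$, taking $\omega(x)=v^{-2\rho\cdot x}$
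if $m=0$. By \eqref{eq:cong} we have
$\chi_\g(\alpha_i,\alpha_i)=\chi_0(\alpha_i,\alpha_i)$, so the pullback of
$\omega$ to $\hat X$ is pivotal for $\cO_q(\g)$. We use this pivotal structure,
and similarly for $\g'$. Remark \ref{rmk:pivot} compares it with the supertrace.

\subsection{Pointed categories}
By \cite{JS} (see \cite[\S8.4]{EGNO}), a pointed braided category is determined
up to equivalence by its group $G$ of simple objects $T_g$ and the quadratic form
$Q:G\to\Bbbk^\times$ given by their self-braidings. Every quadratic form occurs.
We give each $T_g$ dimension $1$, so its twist is $Q(g)$. For a symmetric integer
matrix $B$ of size $k$ and $g=(g_1,\dots,g_k)\in G^k$, put
\[
Q_B(g)=\prod_aQ(g_a)^{B_{aa}}\prod_{a<b}
\Bigl(\frac{Q(g_a+g_b)}{Q(g_a)Q(g_b)}\Bigr)^{B_{ab}}.
\]
For the category $\cS_n$ of the introduction, write $g_a=c_a\sigma+e_a\Pi$ with
$c,e\in\{0,1\}^k$. Then
\begin{equation}\label{eq:QB}
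Q_B(g)=\xi^{-n\,c^TBc}\,(-1)^{e^TB(e+c)} .
\end{equation}

\section{Twisting by a quantum torus}

Let $\cC=\cC(A,\chi)$ and $\cC'=\cC(A',\chi')$ be as in \S\ref{sec:bichar}, with
the same lattice $\Lambda$. Let $\phi:A'\to A$ be a homomorphism which is the
identity on $\Lambda$. Assume that the bicharacter $r=\chi'/\phi^*\chi$ satisfies
\begin{equation}\label{eq:hyp}
r(\alpha_i,\alpha_i)=1,\qquad r(\alpha_i,a)\,r(a,\alpha_i)=1
\qquad\text{for all $i$ and all $a\in A'$}.
\end{equation}
Then $Q(a)=r(a,a)^{-1}$ descends to a quadratic form on $G=A'/\Lambda$. If
$\omega$ is a pivotal character for $\cC$, we use $\omega\circ\phi$ for $\cC'$.

\subsection{The twisting theorem}

\begin{thm}\label{thm:twist}
Let $\cS$ be the pointed category of $(G,Q)$. There is an equivalence of braided
pivotal categories
\[
\Phi:\ \bigoplus_{g\in G}\cC_{\phi(g)}\boxtimes\cS_g\longrightarrow\cC',
\]
where the source is a full subcategory of $\cC\boxtimes\cS$. For $a\in g$, the
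degree $a$ part of $\Phi(M\boxtimes T_g)$ is isomorphic to $M_{\phi(a)}$.
\end{thm}

\begin{proof}
\emph{Step 1: a model for $\cS$.} Let $\TT$ be the algebra with invertible
generators $t_i$ and relations $t_it_j=r(\alpha_i,\alpha_j)t_jt_i$. By
\eqref{eq:hyp} it is a quantum torus, graded by $\Lambda$ with one-dimensional
components $\Bbbk t_\nu$. Every $A'$-graded left $\TT$-module $T$ has a right
action
\begin{equation}\label{eq:right}
xt_\nu=r(a,\nu)\,t_\nu x\qquad(x\in T_a).
\end{equation}
This is an action because $t_\nu t_{\nu'}=r(\nu,\nu')t_{\nu'}t_\nu$, and it
commutes with the left action because $r(\nu,\nu')r(\nu',\nu)=1$. By
\eqref{eq:hyp}, we can rewrite \eqref{eq:right} as
$t_\nu xt_\nu^{-1}=r(\nu,a)x$.

Let $\cS$ be the category of finitely generated graded modules, viewed as
bimodules in this way. It is monoidal under $\otimes_\TT$, with unit $\TT$. It is
semisimple, with one simple object $T_g$ for each $g\in G$, and $(T_g)_a$ is a
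line for $a\in g$ and zero otherwise. For $x$ of degree $a$ and $y$ of degree
$b$, put
\[
c(x\otimes y)=r(b,a)^{-1}\,y\otimes x .
\]
This is well defined over $\TT$, since
\[
c(x\otimes t_\nu y)=r(b+\nu,a)^{-1}r(\nu,a+b)\,y\otimes xt_\nu
=r(b,a+\nu)^{-1}\,y\otimes xt_\nu=c(xt_\nu\otimes y).
\]
It is $\TT$-linear, since $r(b,\nu)^{-1}y\otimes t_\nu x=t_\nu y\otimes x$. The
hexagon identities hold because $r$ is a bicharacter. Finally
$T_g\otimes_\TT T_g$ is generated by $x\otimes x$ for any nonzero homogeneous
$x$, so $c$ acts on it by $Q(g)$. Thus $\cS$ is the pointed category of $(G,Q)$.

\emph{Step 2: the functor.} Define
$\Phi(M\boxtimes T)_a=M_{\phi(a)}\otimes T_a$, with
\[
E_i'(u\otimes x)=E_iu\otimes t_ix,\qquad
F_i'(u\otimes x)=F_iu\otimes xt_i^{-1}.
\]
In degree $a$ we have $K_i'=r(\alpha_i,a)K_i$ and
$\bar K_i'=r(\alpha_i,a)\bar K_i$, the second by \eqref{eq:hyp}. Also
\[
(E_i'F_j'-F_j'E_i')(u\otimes x)=(E_iF_j-F_jE_i)u\otimes t_ixt_j^{-1},
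\]
and $t_ixt_i^{-1}=r(\alpha_i,a)x$. So Definition \ref{def:C}(1) holds.

For a word $\bi$ of degree $\nu$, write $t_\bi=d_\bi t_\nu$ with
$d_\bi\in\Bbbk^\times$. Then
\begin{equation}\label{eq:words}
E'_\bi(u\otimes x)=d_\bi\,E_\bi u\otimes t_\nu x,\qquad
F'_\bj(u\otimes x)=d_\bj^{-1}F_\bj u\otimes xt_\nu^{-1}.
\end{equation}
Let $w$ be a permutation occurring in \eqref{eq:S}. The product of the
$r(\alpha_{i_a},\alpha_{i_b})$ over its inversions is the scalar obtained by
reordering $t_\bi$ into $t_\bj$, namely $d_\bi/d_\bj$. Therefore
\begin{equation}\label{eq:conj}
S_\nu'=d\,S_\nu\,d^{-1},\qquad d=\mathrm{diag}(d_\bi).
\end{equation}
Equations \eqref{eq:words} and \eqref{eq:conj} give Definition \ref{def:C}(2).

\emph{Step 3: equivalence.} The map $\phi$ sends each coset $g$ bijectively onto
$\phi(g)$. Choose a basis vector in each line $(T_g)_a$. This identifies
$\Phi(M\boxtimes T_g)$ with the space $M$, with $E_i$ and $F_i$ rescaled on each
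weight space by nonzero scalars that do not depend on $M$. The computations of
Step 2 show that the rescaled operators satisfy the relations of $\cC'$ if and
only if the original ones satisfy those of $\cC$. Hence
$\cC_{\phi(g)}\to\cC'_g$ is an equivalence.

\emph{Step 4: tensor products and braiding.} Define
\begin{gather*}
\Psi:\Phi(M\boxtimes T)\otimes\Phi(N\boxtimes T')\to
\Phi\bigl((M\otimes N)\boxtimes(T\otimes_\TT T')\bigr),\\
(u\otimes x)\otimes(u'\otimes y)\mapsto(u\otimes u')\otimes(x\otimes y).
\end{gather*}
For simple $T$ and $T'$, the map $T_a\otimes T'_b\to(T\otimes_\TT T')_{a+b}$ is
an isomorphism whenever its source is nonzero. So $\Psi$ is bijective on the
source category. It is natural, associative and unital by construction.

Let $x$ and $y$ have degrees $a$ and $b$. The map $\Psi$ commutes with $E_i'$ and
$F_i'$ because of the following identities in $T\otimes_\TT T'$:
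\[
r(\alpha_i,a)\,x\otimes t_iy=t_ix\otimes y,\qquad
r(\alpha_i,b)\,xt_i^{-1}\otimes y=x\otimes yt_i^{-1}.
\]
By \eqref{eq:conj} we may take $S'^-_\nu=d\,S_\nu^-d^{-1}$. The scalars $d_\bi$
then cancel in $\Theta'_\nu$, and
\[
\Psi\,\Theta'_\nu\bigl((u'\otimes y)\otimes(u\otimes x)\bigr)
=\Theta_\nu(u'\otimes u)\otimes(yt_\nu^{-1}\otimes t_\nu x)
=\Theta_\nu(u'\otimes u)\otimes(y\otimes x).
\]
Since $\chi'=r\cdot\phi^*\chi$, formula \eqref{eq:R} gives
$\Psi\cR'=(\cR\otimes c)\Psi$.

\emph{Step 5: twists.} With the identifications of Step 3, the map $\Psi$ is a
nonzero scalar on each tensor product of weight spaces, and on
$\Phi(M\boxtimes T_g)^{\otimes2}$ we have $\cR'=Q(g)\Psi^{-1}\cR\Psi$. A partial
trace of a degree-preserving map involves only its blocks from a product of
weight spaces to itself. These blocks are unchanged under conjugation by $\Psi$.
Hence $\theta'=Q(g)\theta$, which is the twist of $M\boxtimes T_g$. A pivotal
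structure on a braided category is determined by its twist, so $\Phi$ is pivotal.
\end{proof}

\subsection{Twisting closed braids}
Let $\beta$ be a braid with upward strands whose closure $L$ has $k$ components.
Let $B$ be the linking matrix of $L$ in the blackboard framing. Color the $a$th
component by $M_a\in\cC_{\phi(g_a)}$, and let $\beta_\cC$ be the resulting
operator. Let $\beta_{\cC'}$ be the operator for the colors
$\Phi(M_a\boxtimes T_{g_a})$, which we identify with the $M_a$ as in Step 3.

\begin{cor}\label{cor:braid}
We have $\beta_{\cC'}=Q_B(g)\,D^{-1}\beta_\cC D$, where $D$ is a nonzero scalar
on each tensor product of weight spaces. Consequently the $\omega$-weighted
traces of the two operators differ by the factor $Q_B(g)$. The same holds for
their partial traces over all strands but the first.
\end{cor}

\begin{proof}
Let $D$ be the iterate of $\Psi$. It conjugates $\beta_{\cC'}$ into
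$\beta_\cC\otimes\beta_\cS$. To compute the scalar $\beta_\cS$, put the same
nonzero vector, of degree $h_a\in g_a$, on every strand of the $a$th component. A
crossing of sign $\pm$ in which component $a$ passes over component $b$
contributes $r(h_b,h_a)^{\mp1}$. The signed number of these crossings is
$B_{ab}$, so $\beta_\cS=Q_B(g)$. The claims about traces follow as in Step 5.
\end{proof}

\begin{rmk}\label{rmk:markov}
For a simple color, the partial traces of $\cR^{\pm1}$ are nonzero scalars
$\theta_\pm$. In a ribbon category $\theta_+\theta_-=1$, and the trace above is
the Reshetikhin--Turaev invariant of $L$. In general one obtains a framed link
invariant after rescaling $\omega$ on each color by
$(\theta_+\theta_-)^{-1/2}$, as in \cite{T}. Since $\Phi$ multiplies $\theta_\pm$
by $Q(g)^{\pm1}$, the same rescaling serves on both sides. So Corollary
\ref{cor:braid} compares link invariants for all simple colors.
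\end{rmk}

\section{Relating $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$}

It remains to compute the form $Q$ for the bicharacters of Section 2.

\subsection{The categories}

\begin{thm}\label{thm:main}
For every $q^{1/2}\in\Bbbk^\times$ there are equivalences of braided pivotal
categories
\[
\cO_q(\g)\simeq\cG\boxtimes_s\cS_n,\qquad
\cO_{v^{-1}}(\g')\simeq\cG\boxtimes_{s'}\cS_m,
\]
which preserve the dimensions of the $X$-weight spaces. In particular,
\[
\cO_q(\g)\boxtimes_{s'}\cS_m\simeq\cO_{v^{-1}}(\g')\boxtimes_s\cS_n ,
\]
and the subcategories of $\cO_q(\g)$ and $\cO_{v^{-1}}(\g')$ with weights in
$\Lambda$ are equivalent.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:twist} to the projection $\phi:\hat X\to X$. By
\eqref{eq:chig} and \eqref{eq:core},
\[
r((x,\eta),(y,\eta'))=\xi^{2\,x^\delta\cdot y^\delta}(-1)^{\eta(\eta'+s(y))}.
\]
For $\nu\in\Lambda$ and $a=(x,\eta)$, the congruences \eqref{eq:cong} give
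\[
r(\nu,\nu)=(-1)^{\frac12\nu^\delta\cdot\nu^\delta+p(\nu)}=1,\qquad
r(\nu,a)r(a,\nu)=(-1)^{\nu^\delta\cdot x^\delta+p(\nu)s(x)}=1 .
\]
So \eqref{eq:hyp} holds.

Let $\Pi$ be the class of $(0,1)$ in $G=\hat X/\Lambda$. If $n>0$, let $\sigma$
be the class of $(\frac12\sum\delta_a,0)$. Since $(\sum\delta_a,n)\in\Lambda$, we
have $2\sigma=n\Pi$. The formula
$Q(x,\eta)=\xi^{-2\,x^\delta\cdot x^\delta}(-1)^{\eta(1+s(x))}$ gives
\[
Q(\Pi)=-1,\qquad Q(\sigma)=Q(\sigma+\Pi)=\xi^{-n}.
\]
If $m>0$, then $G$ has one more direct factor $\Z/2$, generated by the class of
$(\frac12\sum\varepsilon_a,0)$. The form $Q$ does not depend on this coordinate,
so the corresponding factor of $\cS$ has trivial associator and braiding and only
records $s'$. The source of $\Phi$ is therefore $\cG\boxtimes_s\cS_n$.

Passing to $\g'$ exchanges the $\delta_a$ with the $\varepsilon_a$, negates the
form, and replaces $(q^{1/2},v^{1/2})$ by $(v^{-1/2},q^{-1/2})$. This leaves
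$\chi_0$ unchanged, which gives the second equivalence. Both sides of the third
are the part of $\cG\boxtimes\cS_n\boxtimes\cS_m$ on which $s$ and $s'$ agree
with the two other degrees. Finally, for every $n$ the degree zero part of
$\cS_n$ is the braided category of super vector spaces, which proves the last
claim.
\end{proof}

For $m=0$, the summand with $g=0$ recovers \cite[Theorem 5.5]{CMY}. For a module
$M\in\cG$ on which $s$ and $s'$ are constant, let $M^\g$ and $M^{\g'}$ be the
modules corresponding to $M\boxtimes T_{s\sigma}$ and $M\boxtimes T_{s'\sigma}$.
Thus a vector of weight $x$ in $M^\g$ has parity $|x|$. Corollary
\ref{cor:braid} and \eqref{eq:QB} give the duality of \cite{MW} for links, with
its exact constant.

\begin{cor}\label{cor:MW}
Let $L$ be a closed braid with linking matrix $B$, colored by such modules $M_a$.
Put $c_a=s(M_a)$ and $c_a'=s'(M_a)$. Then
\[
\langle L;M_1^\g,\dots,M_k^\g\rangle=\xi^{\,m\,c'^TBc'-n\,c^TBc}\,
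\langle L;M_1^{\g'},\dots,M_k^{\g'}\rangle ,
\]
where $\langle\ \rangle$ is either the weighted trace or the partial trace over
all strands but the first.
\end{cor}

We now show that the factor $\cS_n$ cannot be removed. For $m=0$ and generic $q$,
let $V(\lambda)$ be the simple $\so(2n+1)$ module of highest weight $\lambda$.

\begin{prop}\label{prop:sharp}
Let $m=0$, $n\geq1$, and let $q$ be generic. There is a $\Bbbk$-linear monoidal
functor $F:\cO_v(\so(2n+1))\to\cO_q(\osp(1|2n))$ taking every $V(\lambda)$ to a
simple module of highest weight $\lambda$ if and only if $4\mid n$. There is a
braided such functor if and only if $8\mid n$.
\end{prop}

\begin{proof}
If $n$ is even, then $T_0$ and $T_\sigma$ span a tensor subcategory of $\cS_n$.
By the hexagon identity, its associator is the sign $Q(\sigma)^2=\xi^{-2n}$. So
$M\mapsto M\boxtimes T_{s(M)\sigma}$ is monoidal if $4\mid n$, and it is braided
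if $8\mid n$.

Conversely, suppose $F$ exists, and let $V=V(\lambda)$ be the spin
representation. Then $F(V)\cong V\boxtimes T_g$ with
$g\in\{\sigma,\sigma+\Pi\}$. Since $V$ is self-dual, $2g=0$.

For a self-dual simple object $U$, choose maps $\mathrm{ev}:U\otimes U\to1$ and
$\mathrm{coev}:1\to U\otimes U$ satisfying the zigzag identities. The scalar
$\kappa(U)=\mathrm{ev}\circ\mathrm{coev}$ does not depend on the choice. It is
preserved by linear monoidal functors and is multiplicative under $\boxtimes$. We
have $\kappa(V)\neq0$ by semisimplicity, and $\kappa(T_g)$ is the associator
$Q(g)^2$. Hence $\xi^{-2n}=1$, that is, $4\mid n$.

Suppose that $F$ is braided. The braiding acts by $v^{-\lambda\cdot\lambda}$ on
the unique summand of $V\otimes V$ of highest weight $2\lambda$. On the
corresponding summand of $F(V)\otimes F(V)$ it acts by
$Q(g)v^{-\lambda\cdot\lambda}$. Hence $\xi^{-n}=1$, that is, $8\mid n$.
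\end{proof}

\begin{rmk}\label{rmk:pivot}
Let $m=0$. The quantum supertrace uses the character
$(-1)^\eta q^{-2\rho\cdot x}$. Its ratio with $\omega$ is the character of $G$
with $\Pi\mapsto-1$ and $\sigma\mapsto\bt^{-n^2}$. For odd $n$ this ratio has
order four, so the supertrace does not give a ribbon structure on the spin
modules. This accounts for the fourth root of unity $\tau$ that is needed in
\cite{C}.
\end{rmk}

\subsection{Complex weights}
Let $\Bbbk=\C$, and choose nonzero $h,h'$ with $e^h=q$ and $e^{h'}=v$. The weight
modules over unrolled quantum $\g$ form the category attached to the group
$A=(\Lambda\otimes\C)\times\Z/2$ and the bicharacter
$(-1)^{\eta\eta'}e^{h\,x\cdot y}$. For $\g'$ we replace $h$ by $h'$, and we
replace $p$ by the parity $p'$ of the sum of the $\varepsilon$-coordinates.

\begin{cor}\label{cor:complex}
For every $x\in\Lambda\otimes\C$, the $\g$-modules with degrees in
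$(x,0)+\Lambda$ form a category equivalent to that of the $\g'$-modules with
degrees in $(hx/h',0)+\Lambda$. If a closed braid is colored by corresponding
modules with parameters $x_1,\dots,x_k$, then
\[
\beta_\g=\exp\Bigl(\frac{h(h-h')}{h'}\sum_{a,b}B_{ab}\,x_a\cdot x_b\Bigr)
D^{-1}\beta_{\g'}D,
\]
with $D$ as in Corollary \ref{cor:braid}.
\end{cor}

\begin{proof}
Let $A'\subset A\times A$ be generated by the elements
$((\nu,p(\nu)),(\nu,p'(\nu)))$ for $\nu\in\Lambda$ and $((x,0),(hx/h',0))$ for
$x\in\Lambda\otimes\C$. Let $\chi'$ be the pullback of the first bicharacter, and
let $r$ be its ratio with the pullback of the second. For $\nu,\nu'\in\Lambda$,
\[
r(\nu,\nu)=\bt^{\nu\cdot\nu}(-1)^{p(\nu)+p'(\nu)}=1,\qquad
r(\nu,\nu')r(\nu',\nu)=(-1)^{\nu\cdot\nu'}=1.
\]
For a generator $a$ of the second kind, $r(\nu,a)=r(a,\nu)=1$ and
$Q(a)=\exp(h(h-h')\,x\cdot x/h')$. So \eqref{eq:hyp} holds for the second
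projection. It holds for the first projection with ratio $1$. Now apply Theorem
\ref{thm:twist} and Corollary \ref{cor:braid} to both projections.
\end{proof}

For $m=0$, $n=1$ and $q$ a root of unity, this relates the braid representations
behind the invariants of \cite{CHRY} to those of unrolled quantum
$\mathfrak{sl}(2)$.

\subsection{The covering link invariant}
Let $m=0$ and let $q$ be generic. We recall the invariant $J_L(q,\tau)$ of
\cite[\S3.3]{C}, following the arXiv version. We only need it on closed braids.
Put $\pi=\tau^2$, and let $P(\lambda)\in\{0,1\}$ be the residue of
$n\,s(\lambda)$. The colors are the simple modules $V(\lambda)$ of the covering
group, with even highest weight vectors $u_\lambda$. The module isomorphism
$\cR_{\lambda,\mu}$ of \cite{C} sends $u_\lambda\otimes u$ to a multiple of
$u\otimes u_\lambda$ for each weight vector $u$, and the multiple is
$\frf(\mu,\lambda)$ when $u=u_\mu$. With the normalization of \cite[\S4.4]{C},
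\begin{equation}\label{eq:f}
\frf(\zeta+\nu,\zeta'+\nu')=(\pi q)^{-\nu\cdot\zeta'}
q^{-\nu'\cdot\zeta-\nu\cdot\nu'}
\end{equation}
for $\nu,\nu'\in\Lambda$ and $\zeta,\zeta'$ in a fixed transversal of
$X/\Lambda$.

Let $L^\lambda$ be the sublink of color $\lambda$. Suppose that it has writhe
$w_\lambda$ and occupies $N_\lambda$ strands of the braid. Then $J_L(q,\tau)$ is
the trace obtained from the following rules.
\begin{itemize}
\item A crossing of $\lambda$ over $\mu$, of sign $\pm$, contributes
$(\tau^{P(\lambda)P(\mu)}\cR_{\lambda,\mu})^{\pm1}$.
\item Closing a strand of color $\lambda$ weights the vectors of weight
$\lambda-\nu$ by $\tau^{P(\lambda)}\pi^{p(\nu)}q^{-2\rho\cdot(\lambda-\nu)}$.
\item The result is multiplied by $\prod_\lambda
(\pi^{P(\lambda)}\frf(\lambda,\lambda)^{-1}q^{2\rho\cdot\lambda})^{w_\lambda}$.
\end{itemize}
The two specializations are ${}_{\osp}J_L(q)=J_L(q,\bt)$ and
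${}_{\so}J_L(q)=J_L(q,1)$.

\begin{thm}\label{thm:links}
Let $L$ be an oriented link whose components $L_1,\dots,L_k$ are colored by
dominant weights $\lambda^1,\dots,\lambda^k$. Then
\[
{}_{\osp}J_L(q)=(-1)^{E}\,{}_{\so}J_L(\bt^{-1}q),\qquad
E=\sum_a|\lambda^a|+n\sum_{\substack{a<b\\ \lambda^a\neq\lambda^b}}
s(\lambda^a)s(\lambda^b)\lk(L_a,L_b).
\]
\end{thm}

\begin{proof}
Write $L$ as the closure of a braid $\beta$. Let $\check\beta$ be the operator
built from the maps $\frf(\mu,\lambda)^{-1}\cR_{\lambda,\mu}$, which send
$u_\lambda\otimes u_\mu$ to $u_\mu\otimes u_\lambda$. Put
$z_\lambda=\tau^{-P(\lambda)}q^{2\rho\cdot\lambda}$. Let $\Omega$ act on the
weight space $\lambda-\nu$ of $V(\lambda)$ by $(\pi q^2)^{\rho\cdot\nu}$. Since
$\rho\cdot\nu\equiv p(\nu)\pmod2$, closing a strand contributes
$z_\lambda^{-1}\Omega$. Collecting the scalars gives
\begin{equation}\label{eq:J}
\begin{split}
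J_L(q,\tau)={}&\prod_\lambda z_\lambda^{\,w_\lambda-N_\lambda}
\prod_{\{\lambda,\mu\}}\bigl(\pi^{P(\lambda)P(\mu)}\frf(\lambda,\mu)
\frf(\mu,\lambda)\bigr)^{\lk(L^\lambda,L^\mu)}\\
&\times\Tr\bigl((\Omega\otimes\dots\otimes\Omega)\check\beta\bigr),
\end{split}
\end{equation}
where the second product is over unordered pairs of distinct colors. We compare
the three factors at $(q,\bt)$ and at $(v,1)$. At both points $\pi q^2$ takes the
value $v^2$.

Consider the trace first. A simple highest weight module is determined by its
highest weight and parity. So $\Phi$ takes the $\so(2n+1)$ module $V(\lambda)$,
together with the coset of $(\lambda,0)$, to the $\osp(1|2n)$ module
$V(\lambda)$. The module $V(\lambda)\otimes V(\mu)$ is generated by
$u_\lambda\otimes u$, where $u$ is a lowest weight vector. Both
$\cR_{\lambda,\mu}$ and the braiding \eqref{eq:R} send this generator to a
nonzero multiple of $u\otimes u_\lambda$, so they are proportional. By Corollary
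\ref{cor:braid}, the two operators $\check\beta$ are conjugate by $D$ up to a
scalar. Both fix the tensor product of the highest weight vectors, so the scalar
is $1$. Since $D$ commutes with $\Omega\otimes\dots\otimes\Omega$, the traces are
equal.

Next, $\nu\cdot\nu'$ is even for $\nu,\nu'\in\Lambda$. So \eqref{eq:f} shows that
$\frf(\lambda,\mu)\frf(\mu,\lambda)$ is an integer power of $\pi q^2$. The middle
factor of \eqref{eq:J} therefore changes by the sign
$\prod(-1)^{P(\lambda)P(\mu)\lk(L^\lambda,L^\mu)}$. This is the second sum in
$E$.

Finally,
\[
2\rho\cdot\lambda=n^2s(\lambda)+2\sum_a(2n-2a+1)\lfloor\lambda_a\rfloor
\equiv P(\lambda)+2|\lambda|\pmod4 ,
\]
so $z_\lambda(q,\bt)=(-1)^{|\lambda|}z_\lambda(v,1)$. The strands of color
$\lambda$ form a braid whose permutation has sign $(-1)^{w_\lambda}$ and has one
cycle for each component of $L^\lambda$. Hence $w_\lambda-N_\lambda$ is congruent
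modulo $2$ to the number of these components. This is the first sum in $E$.
\end{proof}

\begin{example}
Let $n=1$. For $\lambda=\delta_1/2$ we have $|\lambda|=0$, and the
$\osp(1|2)$ invariant of every link is exactly the $\mathfrak{sl}(2)$ invariant
in the variable $v$. For $\lambda=\delta_1$ we have $|\lambda|=1$, and the unknot
has the value $q^{-2}-1+q^2=-(v^{-2}+1+v^2)$.
\end{example}

\section{Invariants of $3$-manifolds}

In this section $m=0$ and $n\geq1$, and $v^2$ has finite order $\ell$. We assume
that $\ell>2n$ if $\ell$ is odd and $\ell\geq4n$ if $\ell$ is even. All
$3$-manifolds are closed, connected and oriented.

\subsection{Surgery sums}
The \emph{alcove} consists of the dominant $\lambda$ for which $x=\lambda+\rho$
satisfies $2x_1<\ell$ if $\ell$ is odd, and $2(x_1+x_2)<\ell$ if $\ell$ is even.
Here $x_2=0$ if $n=1$. The framed $\so(2n+1)$ link invariants are Laurent
polynomials in $v^{1/2}$. By \cite{AP,S2}, their specializations with colors in
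the alcove are the link invariants of a ribbon fusion category. Its simple
objects are indexed by the alcove, it is graded by $s$, and its dimensions and
twists are
\[
d_\lambda=\frac{W(x)}{W(\rho)},\qquad
\theta_\lambda=v^{\rho\cdot\rho-x\cdot x},\qquad\text{where}\quad
W(x)=\sum_{w\in\mathcal W}\det(w)\,v^{2x\cdot w\rho}.
\]
Here $\mathcal W$ is the Weyl group, and $W(\rho)\neq0$.

Let $L$ be a framed link with $k$ components and linking matrix $B$. For
$c\in\{0,1\}^k$, put
\[
Z(L,c)=\sum_{s(\lambda^a)=c_a}d_{\lambda^1}\cdots d_{\lambda^k}\,
\langle L;\lambda^1,\dots,\lambda^k\rangle_{\so},
\]
where the colors run over the alcove. For $c\in\{0,1\}$, write
$\Delta^c_\pm=Z(U_\pm,c)$, where $U_\pm$ is the unknot with framing $\pm1$.

By Corollary \ref{cor:braid}, the framed link invariants of $\cO_q(\osp(1|2n))$
for generic $q$ are Laurent polynomials in $q^{1/2}$, so they too can be
specialized. Let $Z_{\osp}(L)$ be the analogous dimension-weighted sum over all
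colorings by simple $\osp(1|2n)$ modules, of either parity, with highest weight
in the alcove.

\begin{lem}\label{lem:gauss}
We have $\Delta^1_\pm\neq0$ if and only if $\ell\not\equiv2\pmod4$, and
$\Delta^0_\pm\neq0$ if and only if $\ell\not\equiv0\pmod4$.
\end{lem}

\begin{proof}
Let $\Gamma=\mathcal W\ltimes\Lambda'$ be the affine Weyl group. Here
$\Lambda'=\ell\Lambda$ if $\ell$ is odd, and
$\Lambda'=\frac\ell2\{\nu\in\Lambda:p(\nu)=0\}$ if $\ell$ is even. The vectors
$\lambda+\rho$ with $\lambda$ in the alcove are the points of $X$ in the interior
of a fundamental domain of $\Gamma$. For $y\in\Lambda'$ and $x\in X$, both
$2x\cdot y$ and $y\cdot y$ lie in $2\ell\Z$. So $v^{x\cdot x}$ is
$\Gamma$-invariant, while $W(x)$ is anti-invariant and vanishes on the walls. It
follows that $\Delta^c_\pm$ is a nonzero multiple of
$\sum_xW(x)^2v^{\mp x\cdot x}$, where $x$ runs modulo $\ell\Lambda$ over the
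weights with $s(x)=1-c$.

Expand $W(x)^2$, and complete the square using $y=w\rho+w'\rho\in\Lambda$. The
sum becomes
\[
\Bigl(\sum_xv^{\mp x\cdot x}\Bigr)\sum_{w,w'}\det(ww')\,v^{\pm y\cdot y}
=\Bigl(\sum_xv^{\mp x\cdot x}\Bigr)\,|\mathcal W|\,v^{\pm2\rho\cdot\rho}\,
W(\pm\rho).
\]
Up to a nonzero factor, this is the $n$th power of
$\gamma=\sum_{j\bmod\ell}\zeta^{j^2+(1-c)j}$, where $\zeta=v^{\mp2}$. If
$\bar\gamma$ is the same sum for $\zeta^{-1}$, then
\[
\gamma\bar\gamma=\ell\sum_{j\bmod\ell,\ 2j\equiv0}\zeta^{j^2+(1-c)j}.
\]
This is $\ell$ for odd $\ell$, and $\ell(1+(-1)^{\ell/2+1-c})$ for even $\ell$.
\end{proof}

We recall the refinements of the $\so(2n+1)$ invariant; see \cite{KM} for $n=1$
and \cite{S1,BBC} in general. Let $Y$ be obtained by surgery on $L$. Let $b_\pm$
be the numbers of positive and negative eigenvalues of $B$, so that
$k=b_++b_-+b_1(Y)$. Spin structures on $Y$ correspond to the solutions of
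$Bc\equiv\mathrm{diag}(B)\pmod2$, and classes in $H^1(Y;\Z/2)$ correspond to the
solutions of $Bc\equiv0$. If $c$ represents $\frs$, then by
\cite[Appendix C]{KM}
\begin{equation}\label{eq:rokhlin}
\mu(Y,\frs)\equiv\sig(B)-c^TBc\pmod8 .
\end{equation}

Sliding $L_a$ over $L_b$ replaces $c_b$ by $c_a+c_b$ and preserves $Z(L,c)$. This
is the usual sliding argument in a ribbon fusion category, combined with the
additivity of $s$ under tensor products. A new component $U_\pm$ has $c=1$ for a
spin structure and $c=0$ for a cohomology class. By Kirby's theorem and Lemma
\ref{lem:gauss}, we therefore have invariants
\begin{align*}
I_{\so}(Y,\frs)&=Z(L,c)\,(\Delta^1_+)^{-b_+}(\Delta^1_-)^{-b_-}
&&(\ell\not\equiv2\bmod4),\\
I_{\so}(Y,y)&=Z(L,c)\,(\Delta^0_+)^{-b_+}(\Delta^0_-)^{-b_-}
&&(\ell\not\equiv0\bmod4),
\end{align*}
where $c$ represents the spin structure $\frs$ or the class $y$, respectively.

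\subsection{The comparison}

\begin{thm}\label{thm:3man}\leavevmode
\begin{enumerate}
\item Suppose $\ell\not\equiv2\pmod4$. Then $Z_{\osp}(U_\pm)\neq0$, and
\[
I_{\osp}(Y)=Z_{\osp}(L)\,Z_{\osp}(U_+)^{-b_+}Z_{\osp}(U_-)^{-b_-}
\]
is an invariant of $Y$. It satisfies
\[
I_{\osp}(Y)=2^{b_1(Y)}\sum_{\frs\in\mathrm{Spin}(Y)}
\xi^{\,n\mu(Y,\frs)}I_{\so}(Y,\frs).
\]
\item Suppose $\ell\equiv2\pmod4$. Then $Z_{\osp}(U_\pm)=0$. Present a spin
manifold $(Y,\frs)$ by a link with even framings for which $c=0$ represents
$\frs$. Then
\[
I_{\osp}(Y,\frs)=Z_{\osp}(L)\,(2\xi^{-n}\Delta_+^0)^{-b_+}
(2\xi^{n}\Delta_-^0)^{-b_-}
\]
is an invariant of $(Y,\frs)$. It satisfies
\[
I_{\osp}(Y,\frs)=2^{b_1(Y)}\sum_{y\in H^1(Y;\Z/2)}
\xi^{\,n\mu(Y,\frs+y)}I_{\so}(Y,y).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the two simple modules of highest weight $\lambda$ are
$V(\lambda)\boxtimes T_{s(\lambda)\sigma+e\Pi}$ for $e=0,1$. Both have dimension
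$d_\lambda$. Corollary \ref{cor:braid} and \eqref{eq:QB} give
\[
Z_{\osp}(L)=\sum_{c}\xi^{-n\,c^TBc}Z(L,c)\sum_{e\in\{0,1\}^k}(-1)^{e^TB(e+c)} .
\]
Since $e^TBe\equiv\sum_aB_{aa}e_a\pmod2$, the inner sum is $2^k$ if
$Bc\equiv\mathrm{diag}(B)$, and it is zero otherwise. Thus
\begin{equation}\label{eq:Z}
Z_{\osp}(L)=2^k\sum_{Bc\,\equiv\,\mathrm{diag}(B)}\xi^{-n\,c^TBc}Z(L,c).
\end{equation}
In particular $Z_{\osp}(U_\pm)=2\xi^{\mp n}\Delta^1_\pm$, and Lemma
\ref{lem:gauss} determines when this vanishes.

In case (1), divide \eqref{eq:Z} by the normalizing factor. The term indexed by
$c$ becomes $2^{b_1(Y)}\xi^{\,n(\sig(B)-c^TBc)}I_{\so}(Y,\frs)$, where $\frs$ is
represented by $c$. Now \eqref{eq:rokhlin} gives the formula.

In case (2), the sum \eqref{eq:Z} runs over the solutions of $Bc\equiv0$. Each of
them represents both a class $y$ and the spin structure $\frs+y$, and the same
division gives the formula. In both cases the right side does not depend on $L$,
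which proves invariance.
\end{proof}

\begin{rmk}
An integral homology sphere has one spin structure, and its Rokhlin invariant is
divisible by $8$. So in case (1) we have $I_{\osp}(Y)=I_{\so}(Y,\frs)$ for such
$Y$ and every $n$. For general $Y$, the phases in Theorem \ref{thm:3man} are all
trivial when $8\mid n$, in agreement with Proposition \ref{prop:sharp}.
\end{rmk}

\end{document}
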